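# The logarithmic exponent of the Kolmogorov widths of $\ell_p$-balls in the uniform norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orders of the Kolmogorov widths $d_n(B_p^N,\ell_q^N)$ have been known since the 1980s, except when $q=\infty$ and $p<2$. We determine the exponent of the logarithm in this case for $N$ polynomial in $n$:
$$d_n(B_p^N,\ell_\infty^N)=n^{-1/2}\,\big(\log (eN/n)\big)^{1-1/p+o(1)}\qquad (N/n\to\infty).$$
This follows from a lower bound for the uniform approximation of sparse vectors by an arbitrary subspace. We also determine, with the same precision, the uniform widths of intersections of $\ell_p$-balls, and we nearly close a gap in deterministic $\ell_1/\ell_1$ sparse recovery.

## 1. Introduction

Let $B_p^N$ be the unit ball of $\ell_p^N$. Throughout, $N\ge 2n$ and
$$L=\log\frac{eN}{n},\qquad d_n(\mathcal K)=d_n(\mathcal K,\ell_\infty^N)=\inf_{\dim U\le n}\ \sup_{v\in \mathcal K}\ \inf_{u\in U}\|v-u\|_\infty .$$

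### Previous results

For $q<\infty$, the determination of the orders of $d_n(B_p^N,\ell_q^N)$ was completed by Gluskin [6]. Vasil'eva, continuing work of Galeev, has extended this theory to intersections of balls and to mixed norms, with finite exponents in the target norm [14, 15]. For $q=\infty$ and $p\ge2$, the orders are due to Kashin [10] and Garnaev–Gluskin [5]. In particular,
$$d_n(B_2^N)\le C\sqrt{L/n}. \tag{1}$$

The case $q=\infty$, $1\le p<2$ has remained open; see the introductions of [4, 11, 15]. For the octahedron, Kashin [9] and Höllig [7] proved
$$d_n(B_1^N)\le C_A\, n^{-1/2}\qquad (N\le n^A), \tag{2}$$
which is sharp. For $1<p<2$, the known lower bounds are those for the octahedron (see also [2]) and the Garnaev–Gluskin bound $c\min\{1,(L/n)^{1/p}\}$. When $N\le n^A$, they give only the order $n^{-1/2}$. To my knowledge, it was not known whether any unbounded function of $N/n$ must appear in this range.

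### New results

**Theorem 1.** Let $A>1$ and $\alpha>0$. If $1\le p\le2$ and $2n\le N\le n^A$, then
$$c_{A,\alpha}\,n^{-1/2}L^{1-1/p-\alpha}\le d_n(B_p^N,\ell_\infty^N)\le C_A\,n^{-1/2}L^{1-1/p}.$$

By duality, the Gelfand width of $B_1^N$ in $\ell_q^N$, $2<q<\infty$, is $n^{-1/2}L^{1/q+o(1)}$ in the same range.

The upper bound is an elementary consequence of (1) and (2). The lower bound comes from our main estimate, which concerns
$$V_k^N=B_\infty^N\cap kB_1^N,$$
the convex hull of the $k$-sparse sign vectors.

**Theorem 2.** For every $\alpha\in(0,1/2)$ there is $c=c(\alpha)>0$ such that, if $L\le n^c$ and $1\le k\le N$, then
$$d_n(V_k^N)\ge\min\Big\{\frac1{10},\ c\,\sqrt{\frac kn}\,\min(k,L)^{1/2-\alpha}\Big\}.$$

This is sharp up to the factor $\min(k,L)^{\alpha}$: by (1) when $k\ge L$, and by (2) when $k\le L$ and $N\le n^A$.

The first corollary treats the endpoint $q=\infty$ of the Galeev–Vasil'eva problem for intersections of balls.

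**Corollary 3.** Let $\mathcal K=\bigcap_i\varrho_iB_{p_i}^N$ be a finite intersection, with $\varrho_i>0$ and $1\le p_i\le\infty$. Put
$$\varrho(t)=\min_i\varrho_it^{-1/p_i},\qquad \Delta(t)=\min\Big\{1,\frac t{\sqrt n},\sqrt{\frac{tL}n}\Big\},\qquad \Phi=\max_{1\le t\le N}\varrho(t)\Delta(t).$$
If $2n\le N\le n^A$, then $c_{A,\alpha}L^{-\alpha}\Phi\le d_n(\mathcal K)\le C_A\Phi$ for every $\alpha>0$. The constants do not depend on the family of balls.

**Corollary 4.** Let $0<\epsilon<1/10$. Suppose that $n$ fixed linear measurements and a decoder produce, for every $z\in\mathbb R^N$, a vector $\hat z$ with
$$\|z-\hat z\|_1\le(1+\epsilon)\min\{\|z-z'\|_1:\ z'\text{ is }k\text{-sparse}\}.$$
With $\alpha,c$ as in Theorem 2, if $L\le n^c$ then
$$n\ge c^2\,\epsilon^{-2}\,k\,\min(k,L)^{1-2\alpha}.$$

Nelson, Nguyễn and Woodruff [12] proved the lower bound $\Omega(k/\epsilon^2+k\log(\epsilon N/k)/\epsilon)$. The upper bound of Indyk and Ružić [8] is $O(k\log(N/k)/\epsilon^2)$. For $k\ge L$, Corollary 4 shows that $k/\epsilon^2$ must be multiplied by essentially the full logarithm $L$.

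Two questions remain open. I do not remove the factor $L^{-\alpha}$. Nor do I determine $d_n(B_p^N)$ for general superpolynomial $N$, where even $p=1$ involves the unresolved gap in Alon's bound [2].

### Plan of the proof

Suppose first that $\sum_{i\le k}\pm e_{y_i}$ is approximated by a linear method with range $U$. Choose a coordinate $y$, and bias the law of each summand using the reproducing kernel of $U$ at $y$. Each summand then adds about $n^{-1/2}$ to the error at $y$. The biased sample reveals about $k$ units of information on $y$, which is affordable when $k\le L$.

The difficulty is that best approximation is nonlinear. In §6 we make it linear up to a remainder of very small Euclidean norm. That remainder could still cancel the error at the few coordinates that matter. In §5 we therefore construct biases that are almost orthogonal to all such remainders.

I use three ideas from elsewhere: Pisier's approximation of the Rademacher projection [13], the convex-envelope description of strong data processing inequalities [1, 3], and the dyadic decomposition of Rademacher and Menshov.

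## 2. Reduction to one proposition

**Proposition 5.** Fix $\beta\in(0,1)$ and put $J=\lceil7/\beta\rceil$. There are $C,h_0$, depending only on $\beta$, with the following property. Let $h,k,n,N$ be integers with
$$h\ge h_0,\qquad 20h\le k\le n,\qquad n\ge h^{41J},\qquad \log(N/n)\ge h^{1+2\beta}.$$
If $\frac1{10}\sqrt{k/n}\le\varepsilon\le\frac1{10}$ and $d_n(V_k^N)\le\varepsilon$, then
$$\varepsilon\ge(\log h)^{-C}\sqrt{kh/n}.$$

**Proof of Theorem 2.** Let $k\le n$. A uniformly random sign vector in $\mathbb R^{2n}$ with exactly $k$ nonzero entries has mean squared Euclidean distance at least $k/2$ from any $n$-dimensional subspace. Restricting to $2n$ coordinates therefore gives
$$d_n(V_k^N)\ge\tfrac12\sqrt{k/n}.$$
This proves the theorem when $\min(k,L)$ is bounded. By monotonicity it also covers $k\ge n$.

In the remaining case we may assume $d_n(V_k^N)\le1/10$. Apply Proposition 5 with
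$$\beta=\alpha/2,\qquad h=\big\lfloor(\min(k,L)/20)^{1/(1+2\beta)}\big\rfloor,\qquad \varepsilon=\max\big\{d_n(V_k^N),\tfrac1{10}\sqrt{k/n}\big\}.$$
Its hypotheses hold if $c\le1/(41J)$. For large $h$ the resulting bound exceeds $\sqrt{k/n}$, so it is a bound for $d_n(V_k^N)$. Finally, $(\log h)^{-C}\sqrt h\ge c\min(k,L)^{1/2-\alpha}$. ∎

**Proof of Theorem 1.** We have $L\le C_A\sqrt n$, and $L\le n^c$ for all but finitely many of the pairs $(n,N)$ considered. The lower bound follows from Theorem 2 and the inclusion $k^{-1/p}V_k^N\subset B_p^N$ with $k=\lceil L\rceil$.

For the upper bound, split $v\in B_p^N$ into its $k$ largest coordinates and the rest. The first part has $\ell_1$-norm at most $k^{1-1/p}$. The second has $\ell_2$-norm at most $k^{1/2-1/p}$. Apply (2) and (1) respectively, each with dimension $\lfloor n/2\rfloor$. ∎

**Proof of Corollary 3.** The lower bound follows from $\varrho(k)V_k^N\subset\mathcal K$. For the upper bound, note first that
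$$d_n(B_p^N)\le C_A\max_{1\le t\le N}t^{-1/p}\Delta(t)\qquad(1\le p\le\infty).\tag{3}$$
For $p\le2$, use Theorem 1 and $t=L$. For $p\ge2$, discard the coordinates of modulus at most $(L/n)^{1/p}$, apply (1) to the rest, and use $t=\max(1,n/L)$.

Let the maximum defining $\Phi$ be attained at $t_*$. Both $\log\varrho$ and $\log\Delta$ are concave functions of $\log t$. Hence $\log\varrho$ has a supergradient $-1/p$ at $\log t_*$ such that $t_*$ also maximizes $t^{-1/p}\Delta(t)$ on $[1,N]$. This $1/p$ is a convex combination of those $1/p_i$ that attain the minimum in $\varrho(t_*)$. Hölder's inequality gives $\mathcal K\subset\varrho(t_*)t_*^{1/p}B_p^N$, and (3) finishes the proof. ∎

**Proof of Corollary 4.** The decoder returns $0$ on the kernel of the measurement matrix. So the $k$ largest coordinates of any kernel vector $z$ have $\ell_1$-norm at most $\epsilon\|z\|_1$. By duality, the row space approximates $V_k^N$ within $\epsilon$ in $\ell_\infty^N$. Apply Theorem 2. ∎

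## 3. Setting

The rest of the paper proves Proposition 5. Fix an $n$-dimensional subspace $U$ that approximates $V_k^N$ within $\varepsilon$. Constants $C$ depend only on $\beta$. The integer $h$ is large in terms of $\beta$, and $o(\cdot)$ refers to $h\to\infty$, uniformly in the other data. Put
$$\delta=h^{-\beta},\qquad H=h^4,\qquad \kappa=\frac1{4H},\qquad K=\frac h\kappa=4h^5,$$
$$T=h^7,\qquad d=\lceil20(1+\log_2T)\rceil,\qquad M=h^{20J}.$$
Note that $\sqrt n\ge h^3M$.

We write $\mathsf D$ for relative entropy and $\mathsf I$ for mutual information. For random variables and random vectors, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the $L_1$ and $L_2$ norms.

We use the Hoeffding decomposition of a function of independent variables into orthogonal levels $l=0,1,\dots$. If $\mathbb E_c$ averages out the variable $c$, then $\sum_c(\mathrm{Id}-\mathbb E_c)$ multiplies level $l$ by $l$. The operator that keeps each variable with probability $t$, and otherwise resamples it, multiplies level $l$ by $t^l$.

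### A stable measure on the coordinates

Let $L_0=\log(N/n)$, and let $\mu_0$ be the uniform law on $[N]$. For a law $W$ on $[N]$, define a quadratic form on $U$ by
$$q_W(u)=\sum_y\big(W(y)+h^{-2}\mu_0(y)\big)u(y)^2.$$
With determinants taken in a fixed basis, choose a minimizer $\mu$ of
$$W\longmapsto\log\det q_W+\frac{8n\log(1+h^2)}{L_0}\,\mathsf D(W\|\mu_0).$$
Give $U$ the Euclidean norm $|u|^2=q_\mu(u)$, and define $a_y\in U$ by $\langle u,a_y\rangle=u(y)$. Set
$$\Sigma_W=\sum_yW(y)\,a_y\otimes a_y,\qquad \Gamma=h^{-2}\Sigma_{\mu_0},\qquad \hat a_y=(a_y,\sqrt n)\in U\oplus\mathbb R .$$
Then $\Sigma_\mu+\Gamma=\mathrm{Id}$ and $\sum_y\mu(y)|\hat a_y|^2\le2n$. Call $y$ *light* if $\mu(y)\le e^{-L_0/2}/n$.

**Lemma 6.**

(i) The light points have $\mu$-measure at least $1/2$.

(ii) Let $Y\sim\mu$, let $\omega$ be any finite random variable, and let $W_\omega$ be the law of $Y$ given $\omega$. The expected number of eigenvalues of $\Sigma_{W_\omega}+\Gamma$ below $1/2$ is at most
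$$Cn\,h^{-1-2\beta}(\log h)\,\mathsf I(Y;\omega).$$

*Proof.* (i) Since $q_\mu\ge q_{\mu_0}/(1+h^2)$, minimality gives $\mathsf D(\mu\|\mu_0)\le L_0/8$. The set $F$ of non-light points has $\mu_0(F)\le e^{-L_0/2}$. Hence $\mathsf D(\mu\|\mu_0)\ge\mu(F)L_0/2-\log2$, and $\mu(F)\le1/2$.

(ii) Put $G_\omega=\Sigma_{W_\omega}+\Gamma$. We have $\mathbb EG_\omega=\mathrm{Id}$ and $\mathbb E\,\mathsf D(W_\omega\|\mu_0)=\mathsf D(\mu\|\mu_0)+\mathsf I(Y;\omega)$. By minimality,
$$\mathbb E\big[\operatorname{tr}G_\omega-n-\log\det G_\omega\big]\le\frac{8n\log(1+h^2)}{L_0}\,\mathsf I(Y;\omega).$$
The function $t-1-\log t$ is nonnegative, and it exceeds $1/6$ for $t<1/2$. ∎

### Packets and slots

Let $s=\lfloor k/(20h)\rfloor$. A *packet* is a tuple $x=((\epsilon_1,y_1),\dots,(\epsilon_s,y_s))$ of signed coordinates, and $-x$ is obtained by reversing all its signs. Let $\nu$ be the law under which all entries are independent, the signs are uniform, and each $y_i$ has law $\mu$ conditioned on the light points. Let $\mathcal X$ be the support of $\nu$. Define
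$$b_0(x)=(2s)^{-1/2}\sum_i\epsilon_ia_{y_i}.$$
By Lemma 6(i), $\mathbb E_\nu\, b_0\otimes b_0\preceq\mathrm{Id}$.

A *slot* is an element of $\mathcal X\cup\{0\}$, where $0=-0$ means "empty". For $\rho:\mathcal X\to[1,3H]$, let $\lambda[\rho]$ be the slot law that gives mass $\kappa\rho(x)\nu(x)$ to each packet $x$ and the remaining mass to $0$. Call these laws *admissible*. Their densities with respect to $\lambda[1]$ lie in $[1/4,3H]$.

If $\xi:\mathcal X\to[-H,H]$, then the inequality $\mathsf D\le\chi^2$ gives
$$\mathsf D\big(\lambda[1+|\xi|+\xi]\,\big\|\,\lambda[1]\big)\le8\kappa\,\mathbb E_\nu\xi^2.\tag{4}$$

For a string $S$ of slots, write $y\in S$ if the coordinate $y$ occurs in one of its packets. Suppose $S$ has $K$ slots, each with an admissible law or the law $\nu$. Then for every fixed $y$,
$$\mathbb P(y\in S)\le 2Ks\,e^{-L_0/2}/n\le\sigma:=\varepsilon^2h^{-6}.\tag{5}$$
Here we used $s/n\le100\varepsilon^2$ and $L_0\ge h$.

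## 4. Contracting pairs

Let $(Y,Z)$ be a pair of finite random variables. Let $W$ be the law of $Y$, and let $\mathcal C$ be the transition kernel from $Y$ to $Z$. Call the pair *contracting* if
$$\mathsf D(Q\mathcal C\,\|\,W\mathcal C)\le\delta\,\mathsf D(Q\|W)\qquad\text{for all laws }Q\ll W.$$

**Lemma 7.**

(i) For any $(Y,Z)$ there is a finite random variable $\omega$, conditionally independent of $Z$ given $Y$, such that
$$\delta\,\mathsf I(Y;\omega)\le\mathsf I(Y;Z)-\mathsf I(Y;Z\mid\omega)$$
and $(Y,Z)$ is contracting given each value of $\omega$.

(ii) The contracting property is preserved by randomized processing of $Z$, and by forming products of independent pairs.

*Proof.* (i) Choose $\omega$ to minimize $\mathsf I(Y;Z\mid\omega)+\delta\,\mathsf I(Y;\omega)$. This amounts to minimizing the average of a continuous function over convex decompositions of $W$. The minimum is therefore attained, by Carathéodory's theorem and compactness. Comparison with a constant $\omega$ gives the inequality.

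Condition on a value of $\omega$, and let $W'$ be the resulting law of $Y$. By minimality, any further splitting $\omega'$ satisfies $\mathsf I(Z;\omega')\le\delta\,\mathsf I(Y;\omega')$. Given $Q\ll W'$, apply this to the splitting $W'=tQ+(1-t)Q_t$. The terms containing $Q_t$ are $O(t^2)$. Dividing by $t$ and letting $t\to0$ gives the contracting property.

(ii) The first assertion is the data processing inequality. For the second, let $(Y_1,Y_2,\dots)$ have law $Q$, and pass the coordinates through their respective kernels independently. By the chain rule, the relative entropy of the output is at most
$$\delta\sum_j\mathbb E\,\mathsf D(Q_{Y_j|Z_{<j}}\|W_j)\le\delta\sum_j\mathbb E\,\mathsf D(Q_{Y_j|Y_{<j}}\|W_j)=\delta\,\mathsf D\Big(Q\,\Big\|\bigotimes_jW_j\Big).$$
The middle inequality is convexity. ∎

## 5. Construction of the test kernels

**Lemma 8.** Let $b:\mathcal X\to U$ be odd, with $\mathbb E_\nu b\otimes b\preceq\mathrm{Id}$ and $m:=\mathbb E_\nu|b|^2\ge n/h^2$. Then there exist a law $W$ on $[N]$, an odd map $b':\mathcal X\to U$, and real kernels $\psi(x,y),\xi_1(x,y),\dots,\xi_d(x,y)$, odd in $x$ and with $|\xi_l|\le H$, such that the following holds.

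Let $Y\sim W$. Given $Y$, let $Z$ consist of $dK$ independent slots, of which $K$ have law $\lambda[1+|\xi_l(\cdot,Y)|+\xi_l(\cdot,Y)]$ for each $l$. Let $x\sim\nu$ be independent of $(Y,Z)$. Then:

(a) We have $\mathbb E\,b'\otimes b'\preceq\mathrm{Id}$, $\ \mathbb E|b'|^2\le\frac78m$, and
$$b(x)=b'(x)+\Gamma b'(x)+\sqrt n\;\mathbb E_Y[\psi(x,Y)a_Y].$$

(b) $\|\psi\|_2\le1$, $\ \sum_l\|\xi_l\|_2\le d$, and $\|\psi-\sum_l\xi_l\|_1\le h^{-3}$.

(c) The pair $(Y,Z)$ is contracting.

(d) Let $r\in U\oplus\mathbb R$ be any function of $x$, $Z$ and auxiliary randomness independent of $(x,Y,Z)$. Then
$$\big|\mathbb E\,\psi(x,Y)\langle r,\hat a_Y\rangle\big|\le M\|r\|_2+h^{-3}\|\langle r,\hat a_Y\rangle\|_2 .$$

*Proof.* Note that $m\le n$. Until Step 4 we take $Y\sim\mu$. The packet $x\sim\nu$ is independent of $Y$ and of all the observations on $Y$ constructed below.

**Step 1: nested least-squares problems.** We construct finite random variables $\omega_0,\omega_1,\dots,\omega_T$, where $\omega_0$ is constant and each $\omega_i$ determines its predecessors. We also construct strings $Z_1,\dots,Z_T$ of $K$ slots each. Given $(Y,\omega_T)$, all these slots will be independent, and the law of $Z_i$ will depend only on $(Y,\omega_{i-1})$.

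At stage $i\ge1$, consider functions
$$\varphi=\varphi(x,\omega_{i-1})\in U,\qquad r=r(x,\omega_{i-1},Z_{<i})\in U\oplus\mathbb R.$$
Associate with them
$$g=\langle r,\hat a_Y\rangle,\qquad g_0=\mathbb E[g\mid x,Y,\omega_{i-1}],\qquad f=\langle\varphi,a_Y\rangle-g_0 .$$
Minimize the strictly convex quadratic functional
$$\mathbb E\Big[f^2+\langle\Gamma\varphi,\varphi\rangle+|b-\varphi|^2+M^2|r|^2+h^{-6}g^2\Big].\tag{6}$$
Let $\mathcal E_i$ be the minimum, and let $f_i$ be the function $f$ at the minimizer. Set $\mathcal E_0=m$ and $f_0=0$, corresponding to $\varphi=r=0$.

The problem separates over the values of $(x,\omega_{i-1})$, and its solution depends linearly on $b(x)$. Thus $f_i$ is odd in $x$. Conditioning on a later $\omega$ does not change $g_0$, so we are minimizing one quadratic functional over increasing linear spaces. Pythagoras' theorem gives
$$\mathbb E(f_i-f_j)^2\le\mathcal E_j-\mathcal E_i\qquad(j<i).\tag{7}$$

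Let $i^-$ be $i$ minus the largest power of $2$ dividing $i$, and put
$$\eta_i=(f_i-f_{i^-})/\sqrt n.$$
Let $\xi_i$ be $\eta_i$ clipped to $[-H,H]$. The slots of $Z_i$ are given the law $\lambda[1+|\xi_i|+\xi_i]$, with $\xi_i$ regarded as a function of $x$ for fixed $(Y,\omega_{i-1})$. Finally, obtain $\omega_i$ from $\omega_{i-1}$ by applying Lemma 7(i) to $(Y,Z_{\le i})$, conditionally on each value of $\omega_{i-1}$. This completes stage $i$. After stage $T$, we also define $\mathcal E_{T+1}$ and $f_{T+1}$ by (6).

Intervals $(i^-,i]$ of equal length are disjoint. So (7) gives
$$\sum_{i\le T}\mathbb E\eta_i^2\le(1+\log_2T)\,m/n.\tag{8}$$
Put $c_i=8h\,\mathbb E\eta_i^2$. By (4) and conditional independence,
$$\mathsf I(Y;Z_{\le i}\mid\omega_{i-1})\le\mathsf I(Y;Z_{<i}\mid\omega_{i-1})+c_i.$$
The inequalities of Lemma 7(i) therefore telescope to
$$\delta\,\mathsf I(Y;\omega_i)\le\sum_{l\le T}c_l\le Ch(\log h)\,m/n.\tag{9}$$

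Fix $i\in[1,T]$ with $\mathcal E_i-\mathcal E_{i+1}\le m/T$. From now on write $\omega=\omega_i$ and $\mathcal E=\mathcal E_{i+1}$, and let $\varphi,r,g,g_0,f$ refer to the minimizer at stage $i+1$. Steps 2 and 3 prove
$$\mathcal E\ge m/4.\tag{10}$$

**Step 2: conditioning on a larger sample.** Let $\Lambda=\lceil h^\beta\rceil$. Let $P$ consist of $\Lambda$ copies of each slot of $Z_{\le i}$, all independent given $(Y,\omega)$. By (4) and (9),
$$\mathsf I(Y;\omega,P)\le(\delta^{-1}+\Lambda)\sum_l c_l\le Ch^{1+\beta}(\log h)\,m/n.$$
Let $W'$ be the law of $Y$ given $(\omega,P)$, and put $G=\Sigma_{W'}+\Gamma$. Let $\Pi$ be the spectral projection of $G$ for $[1/2,\infty)$. By Lemma 6(ii), the expected corank of $\Pi$ is $o(m)$. Since $\mathbb E\,b\otimes b\preceq\mathrm{Id}$, it follows that $\mathbb E|\Pi b|^2\ge m-o(m)$.

Put $w=G^{-1}\Pi b(x)$ and $\chi=\langle w,a_Y\rangle$. Then
$$\mathbb E\chi^2+\mathbb E\langle\Gamma w,w\rangle=\mathbb E\langle G^{-1}\Pi b,b\rangle\le2m.$$
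Conditioning on $(x,\omega,P)$ gives
$$\mathbb E\,\chi\langle\varphi,a_Y\rangle=\mathbb E\langle\varphi,\Pi b\rangle-\mathbb E\langle\Gamma\varphi,w\rangle.$$
Hence, by Cauchy–Schwarz,
$$\begin{aligned}\mathbb E|\Pi b|^2&=\mathbb E\langle b-\varphi,\Pi b\rangle+\mathbb E\langle\Gamma\varphi,w\rangle+\mathbb E\chi f+\mathbb E\chi g_0\\&\le\sqrt{3m\mathcal E}+\mathbb E\chi g_0.\end{aligned}$$
To prove (10), it remains to show that $\mathbb E\chi g_0=o(m)$.

For fixed $(\omega,P)$, the kernel $\chi$ defines an operator $L_2(\nu)\to L_2(W')$ of norm at most $\sqrt2$. Indeed, $|\mathbb E_\nu Fb|\le\|F\|_2$ for scalar $F$, and $\|\Sigma_{W'}^{1/2}G^{-1}\Pi\|\le\sqrt2$. Applying this coordinatewise, for vector-valued $F_1,F_2$ we get
$$\big|\mathbb E_{x\sim\nu,\,Y\sim W'}\,\chi\,\langle F_1(x),F_2(Y)\rangle\big|\le\sqrt2\,\|F_1\|_{L_2(\nu)}\|F_2\|_{L_2(W')}.\tag{11}$$

**Step 3: a local formula for $g_0$.** Let $\bar r(x,\omega,P)$ be the average of $r$ over all ways of selecting one of the $\Lambda$ copies of each slot. Put $\bar g=\langle\bar r,\hat a_Y\rangle$.

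Fix $(x,Y,\omega)$, so that the slots of $P$ are independent. The mean of $\bar g$ is $g_0$. Each Hoeffding component of $g$ on $l$ slots is replaced in $\bar g$ by the average of $\Lambda^l$ orthogonal copies. So the squared norm of level $l$ is multiplied by $\Lambda^{-l}$. Define
$$\mathcal N=\sum_{c\in P}(\mathrm{Id}-\mathbb E_c),\qquad \tilde g=\prod_{j=1}^J\Big(\mathrm{Id}-\frac{\mathcal N}j\Big)\bar g .$$
The product preserves level $0$ and annihilates levels $1,\dots,J$. It multiplies level $l>J$ by a number of modulus $\binom{l-1}J\le2^l$. Also $\mathbb Eg^2\le h^6m$ by (6). Since $\beta J\ge7$,
$$\mathbb E(\tilde g-g_0)^2\le(4/\Lambda)^Jh^6m=o(m).$$
Thus $\mathbb E\chi(g_0-\tilde g)=o(m)$.

Now expand the product. It expresses $\tilde g$ as a linear combination of terms $\mathbb E_{\mathcal J}\bar g$, each obtained by averaging out a set $\mathcal J$ of at most $J$ slots. The absolute values of the coefficients sum to at most $(1+2\Lambda TK)^J\le h^{14J}$.

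Let $z\sim\lambda[1]^{\otimes\mathcal J}$ be independent of everything else, and let $P^z$ be $P$ with the slots in $\mathcal J$ replaced by $z$. Then
$$\mathbb E_{\mathcal J}\bar g=\mathbb E_z\big\langle\bar r(x,\omega,P^z),\ D(z,\omega,Y)\,\hat a_Y\big\rangle,$$
where the density $D$ is at most $(3H)^J$ and does not depend on $x$. Admissible densities are at least $1/4$, so Jensen's inequality and (6) give
$$\mathbb E|\bar r(x,\omega,P^z)|^2\le4^J\,\mathbb E|r|^2\le4^Jm/M^2.$$
Apply (11) for each $(\omega,P,z)$, and average using Cauchy–Schwarz and $\mathbb E|\hat a_Y|^2\le2n$. We obtain
$$|\mathbb E\chi\tilde g|\le h^{14J}\cdot2(6H)^J\,\frac{\sqrt{mn}}M\le\frac{2h^{19J+1}}M\,m=o(m).$$
This proves (10).

**Step 4: choosing a value of $\omega$.** The conditional value $\mathcal E(\omega)$ of (6) is at most $m$, by comparison with $\varphi=r=0$. By (10), it is at least $m/8$ with probability at least $1/8$. Since $2/20<1/8$, Markov's inequality, (7) and (8) give a value of $\omega$ with
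$$\mathcal E(\omega)\ge\frac m8,\qquad \sum_{l\le i}\mathbb E[\eta_l^2\mid\omega]\le d,\qquad \mathbb E[(f_{i+1}-f_i)^2\mid\omega]\le\frac{20m}T .$$
Fix this value. Let $W$ be the conditional law of $Y$, and put $b'=\varphi$ and $\psi=f_{i+1}/\sqrt n$. Retain the kernels $\xi_l$ whose indices are the positive terms of $i,i^-,(i^-)^-,\dots$. There are at most $1+\log_2T$ of them. Pad the list with zero kernels to length $d$.

(a) Stationarity of (6) in $\varphi$ is the stated identity. After minimizing over $r$, the problem for fixed $x$ has the form $\min_\varphi\{\langle\Xi\varphi,\varphi\rangle+|b-\varphi|^2\}$, with $\Xi\succeq0$ independent of $x$. So $b'=(\mathrm{Id}+\Xi)^{-1}b$. This is odd and satisfies the covariance bound. Moreover,
$$\mathbb E|b'|^2\le\mathbb E\langle b',b\rangle=m-\mathcal E(\omega)\le\tfrac78m.$$

(b) We have $\|\psi\|_2^2\le m/n\le1$, and $\sum\|\xi_l\|_2\le d$ by Cauchy–Schwarz. The retained $\eta_l$ sum to $f_i/\sqrt n$, and $|\eta_l-\xi_l|\le\eta_l^2/H$. Therefore
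$$\Big\|\psi-\sum_l\xi_l\Big\|_1\le\sqrt{20/T}+d/H\le h^{-3}.$$

(c) The string $Z$ consists of part of $Z_{\le i}$ together with independent slots. Apply Lemma 7.

(d) Let $r_*$ be a test function of $(x,Z_{\le i})$. Stationarity of (6) in $r$ gives
$$\sqrt n\;\mathbb E\,\psi\langle r_*,\hat a_Y\rangle=M^2\,\mathbb E\langle r,r_*\rangle+h^{-6}\,\mathbb E\,g\langle r_*,\hat a_Y\rangle.$$
Both $M\|r\|_2$ and $h^{-3}\|g\|_2$ are at most $\sqrt n$, so Cauchy–Schwarz gives (d). Auxiliary randomness is averaged out by Jensen's inequality. ∎

## 6. Linearization under a contracting mixture

The next lemma extends Pisier's argument from a product measure to a contracting mixture of product measures.

**Lemma 9.** Let $\mathbf Y$ be a finite random variable. Given $\mathbf Y=\mathbf y$, let $S=(x_1,\dots,x_K)$ have independent slots with admissible law $\lambda[\rho_{\mathbf y}]$, where $\rho_{\mathbf y}$ is even. Assume that $(\mathbf Y,S)$ is contracting.

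Let $u(S)\in U$ be invariant under permutations of the slots, with
$$u(-S)=-u(S),\qquad |u(S)(y)|\le\varepsilon+\mathbf 1_{y\in S}\quad\text{for all }S,y.$$
Put $\ell(x)=\mathbb E[u(S)\mid x_1=x]$, an odd function. Then there are a permutation-invariant $\tilde u(S)\in U$ and a number $1\le B\le(\log h)^C$ such that
$$|\tilde u(S)(y)|\le B(\varepsilon+\mathbf 1_{y\in S})\quad\text{for all }S,y,\tag{12}$$
$$\mathbb E\Big|\tilde u(S)-\sum_i\ell(x_i)\Big|\le\varepsilon M^{-2}.\tag{13}$$

*Proof.* Put $\theta=M^{-3}$. By (5), $\|u\|_2\le3\varepsilon$.

**Step 1: an approximate projection.** Choose an integer $j_0\le C\log h$ with $4j_0^22^{-j_0}\le\theta$. Markov's inequality for polynomials gives $|F'(0)|\le4j_0^2\max_{[0,1/2]}|F|$ whenever $\deg F\le j_0$. By Hahn–Banach, there is a signed measure $\tau$ on $[0,1/2]$, of total variation at most $4j_0^2$, with
$$\int t^l\,d\tau=\mathbf 1_{l=1}\qquad(0\le l\le j_0).$$
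Its higher moments have modulus at most $\theta$.

Let $\mathcal T_{t,\mathbf y}$ be the operator that keeps each slot with probability $t$ and otherwise resamples it from $\lambda[\rho_{\mathbf y}]$. Put $\mathcal P_{\mathbf y}=\int\mathcal T_{t,\mathbf y}\,d\tau(t)$. On $L_2(\lambda[\rho_{\mathbf y}]^{\otimes K})$, this operator is within $\theta$ in norm of the projection $\mathcal P^0_{\mathbf y}$ onto level one. Define
$$(\mathcal QF)(S)=\mathbb E[(\mathcal P_{\mathbf Y}F)(S)\mid S],\qquad(\mathcal Q_0F)(S)=\mathbb E[(\mathcal P^0_{\mathbf Y}F)(S)\mid S].$$
On $L_2$ of the law of $S$, we have $\|\mathcal Q_0\|\le1$ and $\|\mathcal Q-\mathcal Q_0\|\le\theta$.

Let $q=\lceil180J/\beta\rceil$ and $\tilde u=\mathcal Q^{q+1}u$. By (5), each application of $\mathcal Q$ multiplies the constant in a bound of the form (12) by at most $8j_0^2$. Since $q$ depends only on $\beta$, (12) holds. Also,
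$$\|\tilde u-\mathcal Q_0^{q+1}u\|_2\le C\theta\varepsilon.\tag{14}$$

**Step 2: the iterates of $\mathcal Q_0$.** Let $w(x,\mathbf y)=\mathbb E[u\mid x_1=x,\mathbf Y=\mathbf y]$. This function is odd in $x$, and
$$\mathcal Q_0u=\sum_i\mathbb E[w(x_i,\mathbf Y)\mid S].\tag{15}$$
Let $W$ be the law of $\mathbf Y$, and let $W^x$ be its law given $x_1=x$. Define a Markov operator that preserves $W^x$ by
$$(\mathcal M_xF)(\mathbf y)=\mathbb E\big[\,\mathbb E[F(\mathbf Y)\mid S]\ \big|\ x_1=x,\ \mathbf Y=\mathbf y\big].$$

Negating any single slot does not change the law of $\mathbf Y$ given $S$. Hence $\mathcal M_{-x}=\mathcal M_x$, and the $i$th summand of (15) is odd in $x_i$. The summands with $i\ne1$ therefore vanish on conditioning on $(x_1,\mathbf Y)$.

It follows that applying $\mathcal Q_0$ to (15) replaces $w(x,\cdot)$ by $\mathcal M_xw(x,\cdot)$, which is again odd in $x$. By induction, $\mathcal Q_0^{q+1}u$ has the form (15) with kernel $\mathcal M_x^qw(x,\cdot)$. The $W^x$-mean of $w(x,\cdot)$ is $\ell(x)$.

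**Step 3: mixing.** Fix $x\in\mathcal X$ and take norms with respect to $W^x$. Note that $W^x\le3H\,W$. Let $\mathcal C$ be the transition kernel from $\mathbf Y$ to $(x_2,\dots,x_K)$. With input law $W$, it is contracting by Lemma 7(ii).

Let $F\neq0$ be a real function with $W^x$-mean zero and $\|F\|_1\ge\theta\|F\|_2$. The probability measures $Q^\pm=2F_\pm W^x/\|F\|_1$ satisfy
$$\mathsf D(Q^\pm\|W)\le\log(3H)+\log\frac{4\|F\|_2^2}{\|F\|_1^2}\le C\log h.$$
The contracting property and Pinsker's inequality show that both $Q^\pm\mathcal C$ are within $C\sqrt{\delta\log h}$ of $W\mathcal C$ in $\ell_1$. Thus
$$\|\mathcal M_xF\|_1\le\tfrac12\|F\|_1\,\|Q^+\mathcal C-Q^-\mathcal C\|_{\ell_1}\le h^{-\beta/3}\|F\|_1.$$
Since $\mathcal M_x$ does not increase the $L_1$ norm, every real $F$ of mean zero satisfies
$$\|\mathcal M_xF\|_1\le h^{-\beta/3}\|F\|_1+\theta\|F\|_2.$$
The same holds for $U$-valued $F$, with $2\theta$ in place of $\theta$: apply it to the inner product of $F$ with a standard Gaussian vector, and average.

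The operator $\mathcal M_x$ does not increase the $L_2$ norm, and $h^{-\beta q/3}\le\theta$. Iteration gives $\|\mathcal M_x^qF\|_1\le5\theta\|F\|_2$. Apply this to $F=w(x,\cdot)-\ell(x)$. Empty slots contribute zero, so
$$\mathbb E\Big|\mathcal Q_0^{q+1}u-\sum_i\ell(x_i)\Big|\le5K\theta\|u\|_2.$$
Together with (14), this proves (13). ∎

## 7. Proof of Proposition 5

**Step 1: the random sparse vector.** Apply Lemma 8 repeatedly, starting from $b_0$ and putting $b_j=b_{j-1}'$, until $\mathbb E|b_R|^2<n/h^2$. This takes $R\le C\log h$ rounds. Round $j$ supplies kernels $\psi_j,\xi_{j,l}$ and a pair $(Y_j,Z_j)$. Take these pairs independent. By Lemma 8(a),
$$b_0(x)=b_R(x)+\sum_{j=1}^R\Gamma b_j(x)+\sqrt n\sum_{j=1}^R\mathbb E_{Y_j}[\psi_j(x,Y_j)a_{Y_j}].\tag{16}$$

Put $\mathbf Y=(Y_1,\dots,Y_R)$ and
$$\rho_{\mathbf Y}(x)=1+\frac1{Rd}\sum_{j,l}|\xi_{j,l}(x,Y_j)|,$$
with $\rho\equiv1$ if $R=0$. By Lemma 8(b), $\|\rho\|_2\le2$. Given $\mathbf Y$, let $S$ consist of $K$ independent slots with law $\lambda[\rho_{\mathbf Y}]$.

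The string $S$ can be generated from $Z_1,\dots,Z_R$ as follows. For each position $i$, choose $(j,l)$ uniformly, take the $i$th slot of the block of $Z_j$ associated with $\xi_{j,l}$, and negate it with probability $1/2$. By Lemmas 8(c) and 7(ii), the pair $(\mathbf Y,S)$ is contracting.

If $S$ has at most $20h$ nonempty slots, let $v(S)$ be the coordinatewise sign of the sum of all the signed unit vectors in its packets. Otherwise let $v(S)=0$. Then $v(S)\in V_k^N$. Choose $u(S)\in U$, as an odd function of $v(S)$, with $\|u(S)-v(S)\|_\infty\le\varepsilon$. Lemma 9 applies and gives $\ell$, $\tilde u$ and $B$. By (5), for every $y$,
$$|\ell(x)(y)|\le2\varepsilon+\mathbf 1_{y\in x},\qquad \mathbb E_\nu\,\ell(x)(y)^2\le C\varepsilon^2.\tag{17}$$

**Step 2: $\ell$ correlates with $b_0$.** Draw $x\sim\nu$, and draw $S'=(x_2,\dots,x_K)$ from its conditional law given $x_1=x$. Since $\mathbb P(x_1=x)\ge\kappa\nu(x)$, the expected number of nonempty slots in $S'$ is at most
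$$K\kappa\;\mathbb E\Big(\int\rho_{\mathbf Y}\,d\nu\Big)^2\le4h.$$
So $(x,S')$ has at most $20h$ nonempty slots with probability at least $4/5$. By the estimate in (5), each coordinate $y_i$ of $x$ is repeated elsewhere in $(x,S')$ with probability at most $\sigma$. Hence
$$\mathbb E\,\epsilon_i\,u(x,S')(y_i)\ge\tfrac45-2\sigma-\varepsilon\ge\tfrac12 .$$
Summing over $i\le s$ gives
$$\mathbb E_\nu\langle\ell,b_0\rangle\ge\sqrt{s/8}.\tag{18}$$

**Step 3: biasing the signs.** Fix a round $j$, and write $Y=Y_j$, $\psi=\psi_j$ and $\zeta=\sum_l\xi_{j,l}$. From now on, $x\sim\nu$ is independent of $(\mathbf Y,S)$. We claim that
$$\big|\mathbb E\,\psi(x,Y)\,\ell(x)(Y)\big|\le CRdB\,\varepsilon/h.\tag{19}$$

For $t\in[0,1]$, let $\mathbb E_t$ and $\mathbb P_t$ refer to the model in which the slots of $S$ have the admissible law
$$\lambda\Big[\rho_{\mathbf Y}+\frac{t\,\zeta(\cdot,Y)}{Rd}\Big].$$
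This model is generated as in Step 1, except that slots taken from $Z_j$ are negated with probability $(1-t)/2$. Thus $S$ is a function of $Z_j$ and of randomness independent of $(x,Y,Z_j)$. So Lemma 8(d) applies to functions of $(x,S)$ for every $t$.

Since $\zeta$ is odd, the mass of the empty slot does not depend on $t$. For any function $F$, differentiation gives
$$\frac d{dt}\,\mathbb E_tF(S,Y)=\frac\kappa{Rd}\sum_{i=1}^K\mathbb E_t\,\zeta(x,Y)\,F(S^{i\to x},Y),\tag{20}$$
where $S^{i\to x}$ is $S$ with its $i$th slot replaced by $x$.

First let $F$ be the indicator of a set of strings. Lemma 8(d), with $r=(0,F(S^{i\to x})/\sqrt n)$, and Lemma 8(b) bound each expectation on the right of (20) in modulus by $M/\sqrt n+2h^{-3}\le3h^{-3}$. Since $K\kappa=h$, every set $\mathcal S$ of strings satisfies
$$|\mathbb P_t(S\in\mathcal S)-\mathbb P_0(S\in\mathcal S)|\le3h^{-2}.\tag{21}$$

Next let $F(S,Y)=\tilde u(S)(Y)$. By (12) and (5), $|\mathbb E_tF|\le2B\varepsilon$ for all $t$. The mean value theorem, (20) and permutation invariance give a value of $t$ with
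$$\big|\mathbb E_t\,\zeta(x,Y)\,\tilde u(x,S')(Y)\big|\le4RdB\,\varepsilon/h .$$
Fix this $t$. Replacing $\zeta$ by $\psi$ changes the left side by at most
$$B\big(\varepsilon\|\psi-\zeta\|_1+\sqrt\sigma\,\|\psi-\zeta\|_2\big)\le B\varepsilon/h.$$
Define
$$r(x,S')=\tfrac12\big(\tilde u(x,S')-\tilde u(-x,S')\big)-\ell(x)\in U.$$
Since $\psi$ is odd in $x$, we have shown that
$$\big|\mathbb E_t\,\psi(x,Y)\,\big(\ell(x)(Y)+r(Y)\big)\big|\le5RdB\,\varepsilon/h.\tag{22}$$

It remains to bound the contribution of $r$. Because $\rho\ge1$, the $\mathbb P_0$-law of $(x,S')$ is at most $\kappa^{-1}$ times that of $S$. By (13), $\mathbb E_0|r|\le\varepsilon/(\kappa M^2)$. So the event
$$\mathcal B=\{|r|>\varepsilon/(hM)\}$$
has $\mathbb P_0(\mathcal B)\le h^{-2}$. Applying (21) for each fixed $x$ gives $\mathbb P_t(\mathcal B)\le4h^{-2}$.

By (12) and (17), $|r(Y)|\le3B(\varepsilon+\mathbf 1_{Y\in(x,S')})$. On $\mathcal B$, Cauchy–Schwarz gives
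$$|\mathbb E_t\,\psi\,r(Y)\mathbf 1_{\mathcal B}|\le3B(2\varepsilon/h+\sqrt\sigma)\le9B\varepsilon/h.$$
On its complement, Lemma 8(d), applied to $(r\mathbf 1_{\mathcal B^c},0)$, gives
$$|\mathbb E_t\,\psi\,r(Y)\mathbf 1_{\mathcal B^c}|\le\varepsilon/h+6B\varepsilon h^{-3}.$$
These two bounds and (22) prove (19).

**Step 4: conclusion.** Take the inner product of (16) with $\ell(x)$ and average over $\nu$. By (17),
$$\mathbb E|\ell|^2\le C\varepsilon^2,\qquad \mathbb E\langle\Gamma\ell,\ell\rangle\le C\varepsilon^2h^{-2}.$$
Also $\mathbb E|b_R|^2<n/h^2$ and $\mathbb E\langle\Gamma b_j,b_j\rangle\le n$. By Cauchy–Schwarz, the term $b_R$ and each term $\Gamma b_j$ contribute at most $C\varepsilon\sqrt n/h$. The remaining terms are bounded by (19). With (18), this yields
$$\sqrt{s/8}\le C(R+1)^2dB\,\frac{\varepsilon\sqrt n}h\le(\log h)^C\,\frac{\varepsilon\sqrt n}h .$$
Since $s\ge k/(40h)$, we conclude that $\varepsilon\ge(\log h)^{-C}\sqrt{kh/n}$. ∎
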